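\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\He}{\mathscr{H}_{r_e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quantum instability of an extreme horizon]{Quantum instability of the event horizon of an extreme Kerr-de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the late-time behaviour of the renormalised stress-energy tensor of a quantised Dirac field, of any mass, on the event horizon of an extreme Kerr-de Sitter black hole. In every Hadamard state its transverse component is $\tau^2G(\log\tau,\theta)+o(\tau^2)$, where $\tau$ is an affine parameter. The function $G$ is almost periodic in $\log\tau$, does not depend on the state, and has strictly positive mean off the axis of rotation. The proof rests on late-time asymptotics for classical Dirac fields on the horizon, which we establish for arbitrary smooth data. They exhibit a generic classical instability that is weaker by one power of $\tau$.
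\end{abstract}

\maketitle

\section{Introduction}

Dirac fields carry a positive conserved charge even when a black hole rotates, and this has led to complete scattering theories for them, for instance in \cite{HN,Dau}. Borthwick \cite{Bor} treated the extreme Kerr-de Sitter black hole, whose exterior lies between a double (degenerate) event horizon and a simple cosmological horizon. He proved asymptotic completeness and suggested that it may be read as a stability property. That work is motivated by the stability or instability of extreme black holes and by quantum field theory on curved spacetimes. Both subjects involve derivatives of the field on the horizon, which the charge does not control.

For classical waves, Aretakis \cite{Are} discovered that transverse derivatives grow along extreme horizons. Casals, Gralla and Zimmerman \cite{CGZ,GZ} predicted that non-axisymmetric fields on extreme Kerr grow faster, in a self-similar way. Gajic \cite{Gaj} proved this for scalar waves with finitely many azimuthal modes, under a global integrability assumption; see also \cite{Gaj2} for charged fields. Fang, Giorgi and Wan \cite{FGW} obtained decay and instability without symmetry on slowly rotating extreme Kerr-Newman spacetimes. With a positive cosmological constant, sharp asymptotics are known in the spherically symmetric case \cite{FA}.

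Less is known about quantum fields. On subextreme rotating black holes, stationary states that are regular across the future event horizon are constructed in \cite{GHW,HK,Kle}. State-independent divergences have been found at the \emph{Cauchy} horizon \cite{HWZ,HiK}. On the event horizon of extreme Reissner-Nordstr\"om, a two-dimensional model gives a weak singularity \cite{Tri}, whereas four-dimensional computations indicate that the stress-energy tensor of a neutral field is regular \cite{AHL,ABO}. One might therefore hope that a well-chosen state avoids the Aretakis instability.

We show that on extreme Kerr-de Sitter no state does. Let $\tau$ be an affine parameter on the generators of the event horizon and $\n$ the ingoing principal null vector. Our main result is Theorem~\ref{th:main}. It states that for all extreme parameters, all masses of the field and \emph{every} Hadamard state $\omega$,
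\[
\omega(T_{ab})\n^a\n^b=\tau^2\,G(\log\tau,\theta)+o(\tau^2),\qquad\tau\to+\infty,
\]
on the event horizon. Here $G$ is an almost periodic function of $\log\tau$ that does not depend on $\omega$, and its mean is strictly positive for $0<\theta<\pi$. We only require $\omega$ to be Hadamard near one spacelike slice crossing the two future horizons. On the way we prove Theorem~\ref{th:classical}, which describes classical fields on the horizon with no restriction on angular modes. Generically they do not decay, and their first transverse derivative grows linearly. Their energy density is $O(\tau)$ on time average, so the quantum effect is stronger by one power of $\tau$.

Our strategy avoids renormalising a mode sum. The singular part of a Hadamard two-point function is stationary, so its derivative along the Killing flow is a \emph{smooth} bisolution. We expand it into products of classical solutions, as is done for the difference of two states in \cite{HWZ,HiK}. We then need classical asymptotics that can be summed over all angular modes. These are obtained in Sections~\ref{sec:threshold} and~\ref{sec:classical}. For a single mode they come from the near-horizon matching of \cite{TP,CGZ,GZ,Gaj}; the additional ingredient is a bound that is polynomial in the angular momentum and uniform up to the threshold frequency. The amplitudes of the classical tails are pairings of the data with stationary distributional solutions. In Section~\ref{sec:quantum} we show that, for a quantum state, these pairings are fluxes from infinite frequency. The Hadamard condition fixes them, and they all contribute to the mean of $G$ with the same sign.

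\subsection{The Kerr-de Sitter metric}

We use the notation of \cite{Bor}. The cosmological constant is $3l^2>0$ and
\[
g=\frac{\Delta_r}{\Xi^2\rho^2}[\dd t-a\sin^2\theta\,\dd\varphi]^2-\frac{\rho^2}{\Delta_r}\dd r^2-\frac{\rho^2}{\Delta_\theta}\dd\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}[(r^2+a^2)\dd\varphi-a\,\dd t]^2,
\]
where $\Delta_r=(r^2+a^2)(1-l^2r^2)-2Mr$, $\Delta_\theta=1+a^2l^2\cos^2\theta$, $\Xi=1+a^2l^2$ and $\rho^2=r^2+a^2\cos^2\theta$. The black hole is \emph{extreme} if the roots of $\Delta_r$ are $r_-<0<r_e<r_+$, with $r_e$ double. Put $x=r-r_e$ and $y=r_+-r$. Comparing coefficients gives
\[
\Delta_r=\Delta_1\Delta_2,\qquad\Delta_1=x^2,\qquad\Delta_2=l^2y(r-r_-)=a^2r_e^{-2}-l^2(r^2+2r_er).
\]
In particular $a\neq0$, and we may take $a>0$. We set
\begin{equation}\label{eq:const}
c=\Delta_2(r_e)\in\,]0,a^2/r_e^2[,\qquad c_+=-\Delta_2'(r_+),\qquad\Omega=\frac{a}{r_e^2+a^2},\qquad\alpha=\frac{2\Xi(r_e^2+a^2)}{c}.
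\end{equation}

Let $I$ be an arbitrarily small open interval containing $[r_e,r_+]$, and let $F_0=(1-\Delta_r/(r^2+a^2))^{1/2}$. Choose $F\in C^\infty(I)$ with $|F|\le F_0$, equal to $F_0$ near $\{r\le r_e\}$ and to $-F_0$ near $\{r\ge r_+\}$. Then
\[
\mu_1=(1+F)/\Delta_2,\qquad\mu_2=(1-F)/\Delta_1
\]
are smooth and positive, and $\mu_1\mu_2\ge(r^2+a^2)^{-1}$. Introduce the coordinates
\[
\tau=t+\int\frac{\Xi(r^2+a^2)F}{\Delta_r}\dd r,\qquad\varphi'=\varphi+\int\frac{\Xi aF}{\Delta_r}\dd r-\Omega\tau,
\]
and drop the prime. The metric extends smoothly to $\mathbb R_\tau\times I\times S^2$, and the level sets of $\tau$ are spacelike. The hypersurfaces $\He=\{r=r_e\}$ and $\mathscr H_{r_+}=\{r=r_+\}$ are the future double and simple horizons. The Killing field $\partial_\tau=\partial_t+\Omega\partial_\varphi$ is an affinely parametrised generator of $\He$. With
\[
\mathcal K=\Xi\big((r^2+a^2)\partial_\tau-\Omega(r^2-r_e^2)\partial_\varphi\big),
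\]
the geodesic principal null vector fields are $\mathcal D_\pm=\partial_r+(F\pm1)\mathcal K/\Delta_r$. The field $\n=-\mathcal D_-$ is future directed, smooth near $\He$ and transverse to it.

Finally, put $\Sigma=I\times S^2$ and $\Sigma_0=[r_e,r_+]\times S^2$. Let $\mathscr U$ be the domain of dependence of $\{0\}\times\Sigma$. It is a globally hyperbolic neighbourhood of $[0,\infty[\,\times\Sigma_0$.

\subsection{The Dirac equation}

We start from the separated form of the Dirac equation of mass $m\in\mathbb R$; see \cite{Cha} and \cite[Section~3]{BC}. After rescaling, the four components of the field form two spinors $\Psi_\pm$ on $S^2$ that satisfy $\sqrt{\Delta_r}\,\mathcal D_\pm\Psi_\pm=(\A\mp imr)\Psi_\mp$. Here, with $D=-i\partial$,
\begin{gather*}
\A=\A_0+\mathfrak bD_\tau,\qquad\mathfrak b=\frac{\Xi a\sin\theta}{\sqrt{\Delta_\theta}}\sigma_y,\\
\A_0=\sigma_x\Delta_\theta^{\frac14}\Big(D_\theta-\frac i2\cot\theta\Big)\Delta_\theta^{\frac14}+\sigma_y\frac{\Xi(1-a\Omega\sin^2\theta)}{\sqrt{\Delta_\theta}\sin\theta}D_\varphi+\sigma_z\,am\cos\theta .
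\end{gather*}
The signs of the Pauli matrices depend on conventions and play no role. The components that are regular across both horizons are $\psi_1=\Psi_+/x$ and $\psi_2=\Psi_-/\sqrt{\Delta_2}$. They satisfy
\begin{equation}\label{eq:dirac}
\begin{aligned}
(\Delta_1\partial_r+\tfrac12\Delta_1'+\mu_1\mathcal K)\psi_1-(\A-imr)\psi_2&=0,\\
(-\Delta_2\partial_r-\tfrac12\Delta_2'+\mu_2\mathcal K)\psi_2+(\A+imr)\psi_1&=0.
\end{aligned}
\end{equation}
This is a symmetric hyperbolic system $\M\partial_\tau\psi+\LL\psi=0$. The operator $\LL$ is formally skew-adjoint on $L^2(\Sigma,\sin\theta\,\dd r\,\dd\theta\,\dd\varphi)$, and
\[
\M=\begin{pmatrix}\Xi(r^2+a^2)\mu_1&i\mathfrak b\\-i\mathfrak b&\Xi(r^2+a^2)\mu_2\end{pmatrix}>0 .
\]
We write $\langle\cdot,\cdot\rangle$ for the product of $L^2(S^2)$, antilinear on the left. The charge product is $(u,\psi)=\int\langle u,\M\psi\rangle\,\dd r$.

The stress-energy tensor is $T_{ab}[\psi]=\Re(i\bar\psi\gamma_{(a}\nabla_{b)}\psi)$. We also consider the canonical angular momentum density $\mathcal J[\psi]=\Re(\bar\psi\gamma_a\n^aD_\varphi\psi)$. The current $\bar\psi\gamma^a\psi$ can be read from the principal part of \eqref{eq:dirac}. It is $\Xi^2\rho^{-2}(|\psi_1|^2\Delta_1\mathcal D_+-|\psi_2|^2\Delta_2\mathcal D_-)$ plus a vector orthogonal to $\mathcal D_\pm$. Since $g(\mathcal D_+,\n)=2\rho^2/\Delta_r$, we get $\bar\psi\gamma_a\n^a\psi=2\Xi^2|\psi_1|^2/\Delta_2$. As $\n$ is geodesic, $\nabla_\n$ commutes with $\gamma_a\n^a$ and preserves its kernel $\{\psi_1=0\}$. Hence, on $\He$ and with $c_0=2\Xi^2/c$,
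\begin{equation}\label{eq:T}
T_{ab}[\psi]\n^a\n^b=c_0\Im(\psi_1^*\partial_r\psi_1)+O\big(|\psi_1|^2+|\partial_\tau\psi_1|^2\big),\qquad\mathcal J[\psi]=c_0\Re(\psi_1^*D_\varphi\psi_1).
\end{equation}

\section{Analytic framework}

\subsection{Estimates on the double horizon}

Two solutions $u,\psi$ of \eqref{eq:dirac} satisfy
\begin{equation}\label{eq:cons}
\partial_\tau\langle u,\M\psi\rangle+\partial_r\big(\Delta_1\langle u_1,\psi_1\rangle-\Delta_2\langle u_2,\psi_2\rangle\big)=0.
\end{equation}
Every $f\in C^\infty(\Sigma_0)$ is the Cauchy datum of a unique smooth solution $\psi$ on $[0,\infty[\,\times\Sigma_0$, whose charge is non-increasing. We do not assume that $f$ vanishes at the horizons. The symbol $\|f\|_*$ denotes a constant times a Sobolev norm of $f$. The constant and the order may depend on the integer $d$ appearing in an estimate, but not on $f$, on time, on the frequency or on the angular mode.

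\begin{lemma}\label{lem:flux}
For each $d$, the traces of $\psi_2$ and $\partial_\tau\psi_1$ on $\He$ have norm at most $\|f\|_*$ in $H^d(\mathbb R_+\times S^2)$. Moreover, on $\He$,
\begin{align}
\partial_\tau(\alpha\psi_1+i\mathfrak b\psi_2)&=(\A_0-imr_e)\psi_2,\label{eq:tr0}\\
\alpha\,\partial_\tau\partial_r\psi_1&=\Big(\frac{\A_0^2+m^2r_e^2}{c}-1+\frac{4i\Xi\Omega r_e}{c}D_\varphi\Big)\psi_1+\mathcal R,\label{eq:tr1}
\end{align}
where $\mathcal R$ obeys the same bound.
\end{lemma}

\begin{proof}
By \eqref{eq:cons}, $c\int_0^\infty\|\psi_2(\tau,r_e)\|^2\dd\tau\le(f,f)$. The operators $\partial_\tau$ and $\A$ commute with \eqref{eq:dirac}, and $\A_0=\A-\mathfrak bD_\tau$ is elliptic on $S^2$. This gives the bound on $\psi_2$. The first equation of \eqref{eq:dirac} at $r_e$ is \eqref{eq:tr0}, which bounds $\partial_\tau\psi_1$. Now differentiate that first equation in $r$ and eliminate $\partial_r\psi_2$ by the second. At $r_e$ we obtain \eqref{eq:tr1}, where $\mathcal R$ is a stationary combination of $\psi_2$, $\partial_\tau\psi_1$ and their tangential derivatives.
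\end{proof}

\subsection{The angular operator}

On fields proportional to $e^{-i\epsilon\tau}$, $\A$ acts as $\A_0-\epsilon\mathfrak b$. This is a self-adjoint analytic family with compact resolvent, and it commutes with $D_\varphi$. By Rellich's theorem \cite[Theorem~VII.3.9]{Kat}, there are orthonormal bases $(S_j(\epsilon))_j$, analytic in $\epsilon\in\mathbb R$, such that
\[
(\A_0-\epsilon\mathfrak b)S_j(\epsilon)=\lambda_j(\epsilon)S_j(\epsilon),\qquad D_\varphi S_j(\epsilon)=k_jS_j(\epsilon),\qquad k_j\in\mathbb Z+\tfrac12,
\]
and $|\lambda_j'|\le\|\mathfrak b\|$. We write $S_j=S_j(0)$ and $\Lambda_j=1+|\lambda_j(0)|$. By ellipticity, $|k_j|\le C\Lambda_j$ and $\sum\Lambda_j^{-3}<\infty$. Also $\sum_j\Lambda_j^{2d}|\langle S_j(\epsilon),\cdot\rangle|^2$ is equivalent to the squared $H^d(S^2)$ norm, uniformly for $|\epsilon|\le1$.

If $m=0$, then $\A_0$ is conjugate to the Dirac operator of the smooth metric
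\[
\Delta_\theta^{-1}\dd\theta^2+\Xi^{-2}(1-a\Omega\sin^2\theta)^{-2}\Delta_\theta\sin^2\theta\,\dd\varphi^2 .
\]
It is then invertible, because no metric on $S^2$ has harmonic spinors \cite{Bar}. Define
\[
\nu(r)=\lambda_j(\epsilon)+imr,\qquad K(r)=\Xi\big((r^2+a^2)\epsilon+\Omega k_j(r^2-r_e^2)\big).
\]
For any $m$ we can therefore fix $\epsilon_0\in\,]0,\min(1,\Omega/4)]$ such that, for all $j$ and $|\epsilon|\le\epsilon_0$, we have $|\nu|\asymp\Lambda_j$ and $K(r_+)$ has the sign of $k_j$.

The near-horizon behaviour of a mode is governed by
\[
\nu_j=\lambda_j(0)+imr_e,\qquad w_j=|\nu_j|/\sqrt c>0,\qquad q_j=2\Xi\Omega r_ek_j/c .
\]
We call $j$ \emph{principal}, and write $j\in\PP$, if $|q_j|>w_j$. In that case we set, omitting the index,
\[
\delta=\operatorname{sgn}(q)\sqrt{q^2-w^2},\qquad\beta_\pm=q\pm\delta .
\]
These three numbers have the sign of $k_j$. Moreover $|\beta_-|<|\beta_+|$ and $\beta_+\beta_-=w^2$.

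\begin{lemma}\label{lem:principal}
The set $\PP$ is infinite.
\end{lemma}

\begin{proof}
Test $\A_0$ on $e^{ik\varphi}u(\theta)$, with $u$ supported close to the equator. As $|k|\to\infty$, this gives modes with $k_j=k$ and $|\lambda_j(0)|\le(\Xi(1-a\Omega)+o(1))|k|$. Since $1-a\Omega=\Omega r_e^2/a$, they satisfy $w_j/|q_j|\le\sqrt c\,r_e/(2a)+o(1)$. By \eqref{eq:const}, $\sqrt c\,r_e/(2a)<\frac12$.
\end{proof}

\subsection{The radial equation}

The field $e^{-i\epsilon\tau}(Y_1(r),Y_2(r))S_j(\epsilon)$ solves \eqref{eq:dirac} for $r_e<r<r_+$ if and only if
\begin{equation}\label{eq:radial}
\Delta_1Y_1'+(\tfrac12\Delta_1'-i\mu_1K)Y_1=\bar\nu Y_2,\qquad\Delta_2Y_2'+(\tfrac12\Delta_2'+i\mu_2K)Y_2=\nu Y_1 .
\end{equation}
The flux $\Delta_2|Y_2|^2-\Delta_1|Y_1|^2$ is constant. We measure the size of a solution by
\[
N=N[Y]=\Delta_1|Y_1|^2+\Delta_2|Y_2|^2 .
\]
The point $r_+$ is regular singular, with exponents $0$ and $-\frac12+i\kappa_j(\epsilon)$, where $\kappa_j(\epsilon)=(\mu_2K)(r_+)/c_+$. Let $J^\epsilon=J^{j,\epsilon}$ be the Frobenius solution
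\begin{equation}\label{eq:jost}
J^\epsilon=y^{-\frac12+i\kappa_j(\epsilon)}\big((0,c_+^{-1/2})+O(y)\big).
\end{equation}
It has flux $1$. It is continuous in $\epsilon\in[-\epsilon_0,\epsilon_0]$, locally uniformly on $]r_e,r_+[$. The number $\kappa_j=\kappa_j(0)$ has the sign of $k_j$.

Near $r_e$ we regard \eqref{eq:radial} as a system for $(xY_1,Y_2)$ in the variable $\log x$. For fixed $j$, its matrix differs by $O(x+|\epsilon|)$ from that of the model
\begin{equation}\label{eq:model}
x(xY_1)'=i\Big(2q+\frac{\alpha\epsilon}x\Big)xY_1+\bar\nu_jY_2,\qquad xY_2'=\frac{\nu_j}{c}\,xY_1 .
\end{equation}
When $\epsilon=0$, the point $r_e$ is thus regular singular, with exponents $iq\pm\sqrt{w^2-q^2}$. If they coincide there is a Jordan block. For $j\in\PP$ we obtain
\begin{equation}\label{eq:Apm}
(xJ_1^0,J_2^0)=\sum_\pm A_\pm x^{i\beta_\pm}\big((ic\beta_\pm/\nu_j,\,1)+O(x)\big).
\end{equation}
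Evaluating the flux as $x\to0$, and using $\beta_+\beta_-=w^2$, we find
\begin{equation}\label{eq:Fpm}
\F_--\F_+=1,\qquad\text{where}\quad\F_\pm=2c\delta|A_\pm|^2/\beta_\mp\ge0 .
\end{equation}

\section{The threshold frequency}\label{sec:threshold}

\subsection{Preliminary estimates}

Define a variable $s$ and a function $z$ by
\[
\dd s=\frac{|\nu|\,\dd r}{\sqrt{\Delta_r}},\qquad z=\frac{K+m\lambda_j(\epsilon)\Delta_r/(2|\nu|^2)}{|\nu|\sqrt{\Delta_r}},
\]
and denote $\dd/\dd s$ by a dot. The variable $s$ has a finite limit at $r_+$ and diverges logarithmically at $r_e$. The classically forbidden region is $\{|z|<1\}$. The next two lemmata are proved in Appendix~\ref{app:ode}. They also hold for the model \eqref{eq:model}, for which $z=(q+\alpha\epsilon/2x)/w$.

\begin{lemma}\label{lem:ode}
Every solution of \eqref{eq:radial} has the following properties.
\begin{enumerate}
\item $|\dot N|\le2N$ and $\ddot N\ge4(1-|z|)N$.
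\item Let $0<\sigma\le\frac12$ and suppose that $|z|\ge1-\sigma$ between two points $s$ and $s'$. Let $L$ be the $s$-measure of the part of that interval on which $|z|\le1+4\sigma$. Then $N(s)\le\sigma^{-n_0}e^{3\sqrt\sigma L}N(s')$, where $n_0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inner}
Fix $j$ and let $\Phi'=\mu_1K/x^2$. There is $R_j$ such that the following holds for $0<|\epsilon|\le\epsilon_0$ and $x\le|\epsilon|/R_j$. For any solution, $N$, $Y_2$ and $e^{-i\Phi}xY_1$ have limits at $r_e$, and $N\asymp N(r_e)$. The last two functions differ from their limits by at most $C_jN(r_e)^{1/2}x/|\epsilon|$.
\end{lemma}

Since $J^\epsilon$ has flux $1$, we have $c|J_2^\epsilon(r_e)|^2\ge1$. For $\epsilon\neq0$ we can therefore define
\[
Y^\epsilon=Y^{j,\epsilon}=J^\epsilon/J_2^\epsilon(r_e).
\]
It satisfies $Y_2^\epsilon(r_e)=1$, $N(r_e)\le2c$ and $N(r_+)\le c$.

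\subsection{A fixed angular mode}

\begin{prop}\label{prop:fixed}
For each $j$, $N[Y^\epsilon]$ is bounded uniformly in $r$ and $0<|\epsilon|\le\epsilon_0$. If $j\notin\PP$, then $Y^\epsilon(r)\to0$ as $\epsilon\to0$ for each $r\in\,]r_e,r_+[$. If $j\in\PP$, then $N[J^\epsilon]$ is also uniformly bounded and, with principal branches,
\begin{equation}\label{eq:connection}
J_2^\epsilon(r_e)=\sum_\pm B_\pm(i\alpha\epsilon)^{i\beta_\pm}+o(1),\qquad B_\pm=A_\pm\frac{\Gamma(1\mp2i\delta)}{\Gamma(1+i\beta_\mp)} .
\end{equation}
\end{prop}

\begin{proof}
Constants may depend on $j$. Let $R$ be large. On each of the sets $\{x\le R|\epsilon|\}$ and $\{x\ge1/R\}$, the size $N$ of any solution varies by at most a factor $C_R$. This follows from Lemma~\ref{lem:inner} and $|\dot N|\le2N$. On the remaining interval $\{R|\epsilon|\le x\le1/R\}$ we have
\[
z=q/w+O(x+|\epsilon|/x),\qquad\dd s\asymp\dd x/x .
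\]

Let $j\notin\PP$. Then $-\ddot N\le C(x+|\epsilon|/x)N$ on this interval. The Dirichlet Green function of $-\dd^2/\dd s^2$ is bounded by the distance from the source to the endpoints. Hence $\max N$ exceeds the larger endpoint value by at most $CR^{-1}\max N$. For large $R$ this bounds $N[Y^\epsilon]$.

Next, $N[J^0]$ is unbounded. Indeed, in the real form \eqref{eq:UV} of the equation, the real and imaginary parts of a solution with non-zero flux span all solutions. The exponents at $r_e$ show that some solution is unbounded. Since $\limsup_{\epsilon\to0}|J_2^\epsilon(r_e)|^{-2}N[J^0](r)\le C$ for every $r$, we get $|J_2^\epsilon(r_e)|\to\infty$. Thus $Y^\epsilon(r)\to0$.

Let $j\in\PP$. For large $R$, Lemma~\ref{lem:ode}(2) applies on the middle interval with a fixed $\sigma$ and $L=0$. So the size of any solution varies on $]r_e,r_+[$ by a factor bounded independently of $\epsilon$. The same holds for the model. Eliminating $Y_1$ from \eqref{eq:model} gives
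\[
x^2Y_2''+\big((1-2iq)x-i\alpha\epsilon\big)Y_2'=w^2Y_2 .
\]
Let $\tilde Y$ be the solution of the model with
\[
\tilde Y_2=\sum_\pm A_\pm x^{i\beta_\pm}\,{}_1F_1(-i\beta_\pm;1\mp2i\delta;-i\alpha\epsilon/x).
\]
By the large-argument expansion of Kummer's function \cite[13.7.2]{DLMF}, $\tilde Y_2(r_e)=\sum_\pm B_\pm(i\alpha\epsilon)^{i\beta_\pm}$.

We compare $(xJ_1^\epsilon,J_2^\epsilon)$ with $(x\tilde Y_1,\tilde Y_2)$. At $x=1/R$ they differ by $O(1/R)+o(1)$ as $\epsilon\to0$, by \eqref{eq:Apm}. On $[|\epsilon|/R,1/R]$, the difference of the two coefficient matrices has integral $O(1/R+|\epsilon\log|\epsilon||)$ in $\log x$. The propagators are bounded, so by Duhamel's formula the two solutions differ by $O(1/R)+o(1)$ at $x=|\epsilon|/R$. By Lemma~\ref{lem:inner}, their second components change by $O(1/R)$ between there and $r_e$. Let $\epsilon\to0$ and then $R\to\infty$.
\end{proof}

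\subsection{Large angular momenta}

\begin{prop}\label{prop:uniform}
There is $C$ such that $N[Y^{j,\epsilon}]\le C\Lambda_j^C\,x^{-1}$ for all $j$ and all $0<|\epsilon|\le\epsilon_0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:fixed} we may assume that $\Lambda=\Lambda_j$ is large. We take $k_j>0$; otherwise the same argument applies to $-z$. Write $z=(K(r_e)/x+P)/Q$, where $K(r_e)=\Xi(r_e^2+a^2)\epsilon$ and
\[
P=\Xi(\epsilon+\Omega k_j)(r+r_e)+\frac{m\lambda_j(\epsilon)x\Delta_2}{2|\nu|^2},\qquad Q=|\nu|\sqrt{\Delta_2}.
\]
The second term of $P$ and the function $|\nu|-|\lambda_j(\epsilon)|$ are $O(1/\Lambda)$ in $C^2$. Also $(\sqrt{\Delta_2})'\le-C^{-1}\Delta_2^{-1/2}$ and $(\sqrt{\Delta_2})''\le-C^{-1}\Delta_2^{-3/2}$. For large $\Lambda$ it follows that
\[
P\ge C^{-1},\qquad P+Q\le C\Lambda,\qquad P'>0,\qquad Q'<0,\qquad Q''\pm P''<0 .
\]
Consequently \emph{the set $\{|z|\le1\}$ is an interval}, possibly empty. Indeed, if $\epsilon>0$, then $z>0$ and $Q(z-1)$ is convex. If $\epsilon<0$, then $Q(z-1)$ is increasing and $Q(z+1)$ is concave. Note also that $|z|\to\infty$ at both horizons.

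Take $\sigma=\sigma_0\Lambda^{-2}$. The $s$-length of $[r,r_+]$ is at most $C\Lambda(1+|\log x|)$. If $\sigma_0$ is a small enough constant, Lemma~\ref{lem:ode}(2) therefore gives
\begin{equation}\label{eq:right}
N(r)\le C\Lambda^Cx^{-1}\qquad\text{whenever }|z|\ge1-\sigma\text{ on }[r,r_+[ .
\end{equation}
If $|z|\ge1-\sigma$ everywhere, we are done. Otherwise let $r_1$ be the first point with $|z|\le1$ and let $r_2=\sup\{r:|z|<1-\sigma\}$. Then \eqref{eq:right} holds for $r\ge r_2$.

Consider a point of $]r_e,r_1]$ at which $|z|\le1+4\sigma$. There $|K(r_e)|/x\le3Q+P\le C\Lambda$. If $\epsilon<0$, then $z\le-1$, so $|K(r_e)|/x\ge P$. If $\epsilon>0$, then $z\ge1$, while $P/Q\le(P/Q)(r_2)\le1-\sigma$; so $K(r_e)/x\ge\sigma Q\ge\sigma P$. In both cases $x$ is confined to an interval whose endpoints have ratio at most $C\Lambda^3$. The $s$-length of that interval is at most $C\Lambda\log\Lambda$. Lemma~\ref{lem:ode}(2), applied from $r_e$, now gives $N\le C\Lambda^C$ on $]r_e,r_1]$.

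On $[r_1,r_2]$ we have $|z|\le1$, so $N$ is convex in $s$. There $N\le\max(N(r_1),N(r_2))\le C\Lambda^C(r_2-r_e)^{-1}\le C\Lambda^Cx^{-1}$.
\end{proof}

\section{Classical fields on the double horizon}\label{sec:classical}

\subsection{The asymptotic profiles}

For $j\in\PP$ and $\Re p\ge0$, $p\neq0$, define
\[
\mathsf t_j(p)=\frac{\bar\nu_j}{\alpha c}\Big(\sum_\pm\bar B_\pm(\alpha p)^{-i\beta_\pm}\Big)^{-1}=\frac{t_j\,p^{i\beta_-}}{1-\varrho_j\,p^{-2i\delta}} .
\]
The second equality defines the constants $t_j\neq0$ and $\varrho_j$. From \eqref{eq:Fpm} and $|\Gamma(1+i\beta)|^2=\pi\beta/\sinh\pi\beta$,
\begin{equation}\label{eq:rho}
|\varrho_j|^2=\frac{\F_+\sinh\pi\beta_-}{\F_-\sinh\pi\beta_+}<\frac{\sinh\pi\beta_-}{\sinh\pi\beta_+}<e^{-2\pi|\delta|}.
\end{equation}
Since $|p^{-2i\delta}|\le e^{\pi|\delta|}$, the function $\mathsf t_j$ is bounded and holomorphic in the right half-plane. Expanding the geometric series shows that $\mathsf t_j(p)/p$ is the Laplace transform of
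\begin{equation}\label{eq:h}
h_j(\tau)=t_j\sum_{n\ge0}\frac{\varrho_j^n\,\tau^{-i\beta_n}}{\Gamma(1-i\beta_n)},\qquad\beta_n=\beta_--2n\delta .
\end{equation}
The series converges absolutely by \eqref{eq:rho}. We also set
\begin{equation}\label{eq:H}
H_j(\tau)=\frac{w_j^2-1+2iq_j}{\alpha}\int_0^\tau h_j(\tau')\,\dd\tau' .
\end{equation}

To define the amplitudes, let $f\in C^\infty(\Sigma_0)$, put $e_i(r)=\langle S_j(\epsilon),(\M f)_i\rangle$ for $i=1,2$, and set
\begin{equation}\label{eq:ell}
\mathcal T_{j,\epsilon}f=e_2-\Big(\frac{\Delta_2e_1}{\bar\nu}\Big)'+(\tfrac12\Delta_2'-i\mu_2K)\frac{e_1}{\bar\nu},\qquad\ell_j(f)=\int_{r_e}^{r_+}\overline{J_2^{j,0}}\;\mathcal T_{j,0}f\,\dd r\quad(j\in\PP).
\end{equation}
If $f$ vanishes near the horizons, then $\ell_j(f)=(J^{j,0}S_j,f)$ by \eqref{eq:radial}. So $\ell_j$ is a non-zero continuous linear form.

\subsection{A representation formula}

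For $\Re p>0$ let
\[
\mathsf g(p)=p\int_0^\infty e^{-p\tau}\psi_1(\tau,r_e)\,\dd\tau=f_1(r_e)+\int_0^\infty e^{-p\tau}\partial_\tau\psi_1(\tau,r_e)\,\dd\tau .
\]
By Lemma~\ref{lem:flux}, $\mathsf g$ is a constant plus a function in the $L^2$ Hardy space with values in $H^d(S^2)$.

\begin{lemma}\label{lem:rep}
For every $j$ and almost every $\epsilon\in[-\epsilon_0,\epsilon_0]$,
\[
\langle S_j(\epsilon),\mathsf g(-i\epsilon)\rangle=\frac{\bar\nu(r_e)}{\alpha c}\int_{r_e}^{r_+}\overline{Y_2^{j,\epsilon}}\;\mathcal T_{j,\epsilon}f\,\dd r .
\]
\end{lemma}

\begin{proof}
Let $b\in C_0^\infty(\{0<|\epsilon|<\epsilon_0\})$ and $u=\int b(\epsilon)e^{-i\epsilon\tau}Y^\epsilon S_j(\epsilon)\,\dd\epsilon$. We first show that $u(\tau)\to0$ in $L^2(\Sigma_0)$ as $\tau\to+\infty$.

By Lemma~\ref{lem:inner} and \eqref{eq:jost}, $Y^\epsilon$ is bounded on the support of $b$, apart from one leading term at each horizon. The bounded part contributes $o(1)$ by the Riemann-Lebesgue lemma. The leading terms are multiples of $x^{-1}e^{i\Phi}$ and $y^{-1/2+i\kappa_j(\epsilon)}$. Each contributes an expression
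\[
O(|X'(r)|^{1/2})\int\tilde b(\epsilon)\,e^{-i\epsilon(\tau+X(r))}\,\dd\epsilon,\qquad\tilde b\in L^2(\mathbb R,L^2(S^2)),
\]
where $X$ is monotone and tends to $+\infty$ at the horizon. Explicitly, $X\sim\alpha/x$ in the first case and $X=-\kappa_j'(0)\log y$ in the second. By Plancherel's theorem this expression is in $L^2$ and tends to zero there.

Now integrate \eqref{eq:cons} over $[0,T]\times[r_e+\eta,r_+-\eta]$, and let $\eta\to0$ and then $T\to\infty$. At $r_e$ we have $\Delta_1u_1=O(x)$ and $Y_2^\epsilon(r_e)=1$. At $r_+$ both $u_1$ and $\Delta_2u_2$ are $O(y^{1/2})$. Let $\hat\psi_2(\epsilon)=\int_0^\infty e^{i\epsilon\tau}\psi_2(\tau,r_e)\,\dd\tau$, in the $L^2$ sense. As $b$ is arbitrary,
\[
c\,\langle S_j(\epsilon),\hat\psi_2(\epsilon)\rangle=\lim_{\eta\to0}\int_{r_e+\eta}^{r_+}\big(\overline{Y_1^\epsilon}e_1+\overline{Y_2^\epsilon}e_2\big)\dd r=-\frac{c\,e_1(r_e)}{\bar\nu(r_e)}+\int_{r_e}^{r_+}\overline{Y_2^\epsilon}\,\mathcal T_{j,\epsilon}f\,\dd r .
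\]
In the last step we expressed $Y_1^\epsilon$ by the second equation of \eqref{eq:radial} and integrated by parts. This also shows that the limit is uniform on the support of $b$. Finally, the Laplace transform of \eqref{eq:tr0} is
\[
\alpha\,\mathsf g(-i\epsilon)=(\M f)_1(r_e)+(\A_0-\epsilon\mathfrak b-imr_e)\hat\psi_2(\epsilon).
\]
When we pair this with $S_j(\epsilon)$, the two terms containing $e_1(r_e)$ cancel.
\end{proof}

\subsection{Late-time asymptotics}

\begin{theo}\label{th:classical}
Let $\psi$ be the solution with datum $f\in C^\infty(\Sigma_0)$, and let $d\in\mathbb N$. Then
\begin{equation}\label{eq:decayl}
|\ell_j(f)|\,\|\mathsf t_j\|_\infty\le\Lambda_j^{-d}\|f\|_*,\qquad j\in\PP .
\end{equation}
On $\He$, with norms taken in $H^d(S^2)$, we have for $T\ge1$
\begin{equation}\label{eq:upper}
\frac1T\int_0^T\|\psi_1\|^2\,\dd\tau+\frac1{T^2}\sup_{0\le\tau\le T}\|\partial_r\psi_1\|^2\le\|f\|_*^2,
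\end{equation}
and, as $T\to+\infty$,
\begin{equation}\label{eq:asymp}
\frac1T\int_0^T\Big\|\psi_1-\sum_{j\in\PP}\ell_j(f)h_jS_j\Big\|^2\dd\tau\to0,\qquad\frac1T\sup_{0\le\tau\le T}\Big\|\partial_r\psi_1-\sum_{j\in\PP}\ell_j(f)H_jS_j\Big\|\to0 .
\end{equation}
If some $\ell_j(f)\neq0$, which holds for an open dense set of data, then
\[
\liminf_{T\to\infty}\frac1T\int_0^T\|\psi_1\|^2\,\dd\tau>0,\qquad\limsup_{\tau\to\infty}\frac{\|\partial_r\psi_1\|}{\tau}>0 .
\]
\end{theo}

\begin{proof}
Moving powers of $\A_0-\epsilon\mathfrak b$ onto $\M f$ gives $\sup_r|\mathcal T_{j,\epsilon}f|\le\Lambda_j^{-d}\|f\|_*$ for every $d$. By Proposition~\ref{prop:uniform}, $|Y_2^{j,\epsilon}|\le C\Lambda_j^C(xy)^{-1/2}$, which is integrable. Lemma~\ref{lem:rep} therefore yields
\begin{equation}\label{eq:gj}
|\langle S_j(\epsilon),\mathsf g(-i\epsilon)\rangle|\le\Lambda_j^{-d}\|f\|_*,\qquad|\epsilon|\le\epsilon_0 .
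\end{equation}
Let $\epsilon\to0$ with $j$ fixed. By Proposition~\ref{prop:fixed} and dominated convergence, this coefficient is $o(1)$ if $j\notin\PP$, and it is $\ell_j(f)\mathsf t_j(-i\epsilon)+o(1)$ if $j\in\PP$. On each half-axis $|\mathsf t_j(-i\epsilon)|$ is periodic in $\log|\epsilon|$. By the maximum principle its upper limit at $0$ is $\|\mathsf t_j\|_\infty$. Hence \eqref{eq:gj} implies \eqref{eq:decayl}.

It follows that $\mathsf g_\infty=\sum_{j\in\PP}\ell_j(f)\mathsf t_jS_j$ is a bounded holomorphic function with values in $H^d(S^2)$. Summing over $j$ by dominated convergence,
\begin{equation}\label{eq:g}
\|\mathsf g(-i\epsilon)\|\le\|f\|_*\quad(|\epsilon|\le\epsilon_0),\qquad\|(\mathsf g-\mathsf g_\infty)(-i\epsilon)\|\to0\quad(\epsilon\to0).
\end{equation}

Suppose that $v$ has Laplace transform $\mathsf v(p)/p$, where $\mathsf v$ is the Poisson integral of its boundary values. Apply Plancherel's theorem on $\Re p=1/T$, then Jensen's inequality and the semigroup property of the Poisson kernel. This gives
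\begin{equation}\label{eq:poisson}
\frac1T\int_0^T\|v\|^2\,\dd\tau\le\frac{e^2}{2\pi T}\int\frac{\|\mathsf v(T^{-1}-i\epsilon)\|^2}{T^{-2}+\epsilon^2}\,\dd\epsilon\le\frac{e^2}{\pi}\int\frac{T\,\|\mathsf v(-i\epsilon)\|^2}{4+T^2\epsilon^2}\,\dd\epsilon .
\end{equation}
Take $\mathsf v=\mathsf g$ and $\mathsf v=\mathsf g-\mathsf g_\infty$. Their boundary values are in $L^2+L^\infty$, so the range $|\epsilon|\ge\epsilon_0$ contributes at most $\|f\|_*^2/T$. With \eqref{eq:g}, this proves the statements on $\psi_1$ in \eqref{eq:upper} and \eqref{eq:asymp}.

The statements on $\partial_r\psi_1$ follow by integrating \eqref{eq:tr1}. The operator there acts on $S_j$ as $w_j^2-1+2iq_j$, and $\int_0^T\|\mathcal R\|\,\dd\tau\le T^{1/2}\|f\|_*$.

For the lower bounds, project on $S_j$. The functions $T^{-1}\int_0^T|h_j|^2$ and $|H_j(T)|/T$ are continuous and periodic in $\log T$. The first is positive, and the second is not identically zero.
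\end{proof}

\section{The quantised field}\label{sec:quantum}

\subsection{Hadamard states}

Let $\omega$ be a state on the algebra of the quantised Dirac field $\boldsymbol\psi$ on $\mathscr U$. Its two-point functions are
\[
W(X,X')=\omega\big(\boldsymbol\psi^*(X')\boldsymbol\psi(X)\big),\qquad\widetilde W(X,X')=\omega\big(\boldsymbol\psi(X)\boldsymbol\psi^*(X')\big).
\]
They are distributional bisolutions of the same type as $\psi(X)\psi(X')^*$. Their sum is the anticommutator, which depends only on the geometry. The state is \emph{Hadamard} if the wave front sets of $W$ and $\widetilde W$ contain only null covectors of negative and positive frequency, respectively. Such states exist on every globally hyperbolic spin spacetime \cite{GS}. We use the following standard facts.

\begin{enumerate}
\item[(H1)] The wave front sets of $W$ and $\widetilde W$ are disjoint. The two-point functions of two Hadamard states differ by a smooth kernel \cite{Hol,GS}.
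\item[(H2)] The Cauchy datum of $W$ is the kernel, for the product $(\cdot,\cdot)$, of a self-adjoint operator $\W$ on $\Sigma$. Up to a smooth kernel, $\W$ is pseudodifferential of order $0$. Its principal symbol is the spectral projection onto the lower of the two eigenvalues of the principal symbol of the Hamiltonian $-i\M^{-1}\LL$.
\item[(H3)] The renormalised expectations $\omega(T_{ab})$ and $\omega(\mathcal J)$ are obtained by applying the classical expressions to $W$ minus the Hadamard parametrix, restricting to the diagonal, and adding local curvature terms. The parametrix and these terms are invariant under local isometries \cite{DHP,Zah}.
\end{enumerate}

Property (H2) holds for the states constructed in \cite{GS}, hence for all Hadamard states by (H1). The lapse and shift change neither the eigenspaces of the symbol nor their order.

\begin{lemma}\label{lem:dot}
Let $\omega$ be Hadamard. Then $\dot W=(\partial_\tau+\partial_{\tau'})W$ is smooth. There are real numbers $a_i$ and smooth data $f^{(i)}$, with $\sum_i|a_i|\|f^{(i)}\|_{H^d}^2<\infty$ for all $d$, such that its Cauchy datum is $\dot\W=\sum_ia_if^{(i)}(f^{(i)},\cdot)$ near $\Sigma_0\times\Sigma_0$. If $\psi^{(i)}$ are the corresponding solutions, then
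\[
\partial_\tau\,\omega(T_{ab})=\sum_ia_iT_{ab}[\psi^{(i)}]\qquad\text{on }[0,\infty[\,\times\Sigma_0,
\]
and likewise for $\mathcal J$.
\end{lemma}

\begin{proof}
The anticommutator is stationary, so $\dot W=-(\partial_\tau+\partial_{\tau'})\widetilde W$. By (H1), the wave front set of $\dot W$ is empty. Cut off its Cauchy datum outside a neighbourhood of $\Sigma_0\times\Sigma_0$. Expand it in Fourier series in $r,r'$ and in the basis $(S_j)$. The coefficients form a rapidly decreasing hermitian matrix, and polarisation gives the decomposition. By uniqueness in the Cauchy problem, $\dot W=\sum a_i\psi^{(i)}(X)\psi^{(i)}(X')^*$ for $X,X'\in[0,\infty[\,\times\Sigma_0$, with locally smooth convergence. The last assertion follows from (H3).
\end{proof}

\subsection{The universal amplitudes}

The data $f^{(i)}$ depend on the state. The combinations of them that govern late times do not.

\begin{prop}\label{prop:anomaly}
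For $j,j'\in\PP$, the sum $\sum_ia_i\ell_j(f^{(i)})\overline{\ell_{j'}(f^{(i)})}$ vanishes if $j\neq j'$. If $j=j'$ it equals
\begin{equation}\label{eq:N}
\mathcal N_j=\frac1{e^{2\pi\kappa_j}+1}+\frac{\F_-}{e^{2\pi\beta_-}-1}-\frac{\F_+}{e^{2\pi\beta_+}-1}.
\end{equation}
Moreover $k_j\mathcal N_j>0$.
\end{prop}

\begin{proof}
\emph{Stationary distributions.} Extend $J_2^{j,0}$ by zero to $I$, and define $J_1^{j,0}$ on $I$ by the second equation of \eqref{eq:radial}, in the sense of distributions. Put $\JJ^j=J^{j,0}S_j$. Then \eqref{eq:ell} says that $\ell_j(f)=(\JJ^j,f)$. The sum to be computed is therefore $(\JJ^j,\dot\W\JJ^{j'})$.

Near the horizons, $J^{j,0}$ is a sum of analytic functions times the distributions $x_+^{-1+i\beta_\pm}$ or $y_+^{-1/2+i\kappa_j}$. The exponents are not integers, so these distributions obey the usual rules for differentiation and for multiplication by $x$ or $y$. Hence $\LL\JJ^j=0$ on all of $\Sigma$.

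\emph{Regularisation.} Let $\Theta\in C_0^\infty(\mathbb R)$ be real and equal to $1$ near $0$, and let $\chi\in C_0^\infty(I)$ equal $1$ near $[r_e,r_+]$. Write $\Theta_\eta(\xi)=\Theta(\eta\xi)$ and $u^j=\chi\,\Theta_\eta(D_r)\JJ^j$. Then $u^j\to\JJ^j$ in $\mathcal E'$ as $\eta\to0$. Since $\dot\W$ is smooth and $W$ is a bisolution,
\begin{equation}\label{eq:pair}
(\JJ^j,\dot\W\JJ^{j'})=\lim_{\eta\to0}\,(u^j,\dot\W u^{j'})=\lim_{\eta\to0}\int\big(\langle\LL u^j,\W u^{j'}\rangle+\langle\W u^j,\LL u^{j'}\rangle\big)\dd r .
\end{equation}
Away from the horizons, $\LL u^j\to0$ and $\W u^j$ is bounded, both in $C^\infty$. Near the horizons, $\LL u^j=[\LL,\Theta_\eta(D_r)]\JJ^j$.

We localise near one horizon and take the Fourier transform in $r$ centred there, with kernel $e^{-i\xi(r-r_e)}$ or $e^{-i\xi(r-r_+)}$. We say that a family has \emph{order} $o$ if its transform is a symbol of order $o$ in $\xi$ with values in $C^\infty(S^2)$, uniformly in $\eta$. Multiplication by the distance to the horizon lowers the order by one. Modulo one order lower, $\W$ acts on such conormal distributions by its principal symbol at the covector $\xi\,\dd r$ on the horizon \cite[Section~18.2]{Hor}. The transform of $\LL u^j$ tends to zero pointwise. By dominated convergence, terms of total order at most $-2$ do not contribute to \eqref{eq:pair}.

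The symbol of the Hamiltonian at $\xi\,\dd r$ is $\xi\,\M^{-1}\operatorname{diag}(\Delta_1,-\Delta_2)$. At $r_e$ it annihilates the vectors $(\psi_1,0)$, and its other eigenvalue has the sign of $-\xi$. By (H2), the symbol of $\W$ acts on these vectors as $\mathbf 1_{\xi<0}$. In the same way, at $r_+$ it acts on the vectors $(0,\psi_2)$ as $\mathbf 1_{\xi>0}$.

\emph{The double horizon.} The components of $u^j$ have orders $0$ and $-1$. By \eqref{eq:Apm}, the leading part of the first is $\Theta_\eta vS_j$, where
\[
v=v_++v_-,\qquad v_\pm(\xi)=\frac c{\nu_j}A_\pm\Gamma(1+i\beta_\pm)(i\xi)^{-i\beta_\pm}.
\]
The upper left entry of $\LL$ is $x\partial_xx-2iqx+O(x^2)$. Its leading part transforms to $\mathcal B=-i\partial_\xi\xi\partial_\xi+2q\partial_\xi$. The other entries have leading parts with constant coefficients, which commute with $\Theta_\eta$. Thus $\LL u^j$ has order $-1$, and its first component is $[\mathcal B,\Theta_\eta]v\,S_j$ modulo order $-2$. Also $\W u^j=(\mathbf 1_{\xi<0}\Theta_\eta vS_j,0)$ modulo order $-1$.

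The surviving terms of \eqref{eq:pair} therefore carry the factor $\langle S_j,S_{j'}\rangle$. For $j=j'$ we use the identity
\[
2\Re\big(\overline{\Theta_\eta v}\,[\mathcal B,\Theta_\eta]v\big)=(\Theta_\eta^2)'\,\big(2\xi\Im(\bar vv')+2q|v|^2\big)=(\Theta_\eta^2)'\;2\delta\big(|v_-|^2-|v_+|^2\big).
\]
The cross terms have cancelled because $\beta_++\beta_-=2q$. For $\xi<0$,
\[
|v_\pm|^2=\frac{c|A_\pm|^2}{w^2}\,\frac{\pi\beta_\pm e^{-\pi\beta_\pm}}{\sinh\pi\beta_\pm}=\frac\pi\delta\,\frac{\F_\pm}{e^{2\pi\beta_\pm}-1}.
\]
Integrating over $\xi<0$ against $\dd\xi/2\pi$ gives the last two terms of \eqref{eq:N}.

\emph{The simple horizon.} The components of $u^j$ and of $\LL u^j$ have orders $-\frac32$ and $-\frac12$. By \eqref{eq:jost}, the leading parts of the second components are $\Theta_\eta vS_j$ and $-c_+\xi\Theta_\eta'vS_j$, where now
\[
v=c_+^{-1/2}\,\Gamma(\tfrac12+i\kappa_j)(-i\xi)^{-\frac12-i\kappa_j}.
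\]
Again only $j=j'$ contributes. The contribution is
\[
-\frac1{2\pi}\int_0^\infty(\Theta_\eta^2)'\,c_+\xi|v|^2\,\dd\xi=\frac{e^{-\pi\kappa_j}}{2\cosh\pi\kappa_j},
\]
which is the first term of \eqref{eq:N}.

\emph{The sign.} If $k_j>0$, then $0<\beta_-<\beta_+$ and $\F_->\F_+\ge0$, so $\mathcal N_j>0$. Since $\F_--\F_+=1$, the expression \eqref{eq:N} is odd in $(\kappa_j,\beta_-,\beta_+)$. Hence $\mathcal N_j<0$ if $k_j<0$.
\end{proof}

\begin{rem}
The first term of \eqref{eq:N} is the Fermi occupation number at the temperature of the cosmological horizon. The condition $|q|>w$ is the familiar threshold for Schwinger pair creation in $AdS_2$ \cite{PT}, with the rotation in the role of the electric field. The other two terms can be attributed to this effect.
\end{rem}

\subsection{Growth of the stress-energy tensor}

For $j\in\PP$ define
\[
G_j(\log T)=\frac1{T^2}\int_0^T\Im\big(\overline{h_j}H_j\big)\,\dd\tau .
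\]
By \eqref{eq:h}, $G_j$ is continuous and has period $\pi/|\delta|$. The following lemma is proved in Appendix~\ref{app:sign}.

\begin{lemma}\label{lem:sign}
The mean value of $k_jG_j$ is strictly positive.
\end{lemma}

We can now state the main theorem.

\begin{theo}\label{th:main}
Consider any extreme Kerr-de Sitter black hole, a Dirac field of any mass, and any Hadamard state $\omega$ on $\mathscr U$. On the event horizon $\He$, uniformly on $S^2$ as $\tau\to+\infty$,
\begin{equation}\label{eq:main}
\omega(T_{ab})\n^a\n^b=\tau^2G(\log\tau,\theta)+o(\tau^2),\qquad G(\cdot,\theta)=c_0\sum_{j\in\PP}\mathcal N_j\,|S_j(\theta)|^2\,G_j .
\end{equation}
The series converges uniformly and does not depend on $\omega$. For every $\theta\in\,]0,\pi[$, the almost periodic function $G(\cdot,\theta)$ has strictly positive mean value. Along every generator off the axis,
\[
0<\limsup_{\tau\to\infty}\frac{\omega(T_{ab})\n^a\n^b}{\tau^2}<\infty,\qquad\liminf_{\tau\to\infty}\frac{\omega(\mathcal J)}{\tau}>0,
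\]
and neither of these two numbers depends on $\omega$.
\end{theo}

\begin{proof}
By \eqref{eq:poisson} and \eqref{eq:H},
\[
\frac1T\int_0^T|h_j|^2\,\dd\tau\le C\|\mathsf t_j\|_\infty^2,\qquad|H_j(\tau)|\le C\Lambda_j^2\|\mathsf t_j\|_\infty\,\tau .
\]
The sup norm of $S_j$ is polynomially bounded in $\Lambda_j$. Let $\psi$ be a smooth solution with datum $f$. By \eqref{eq:T}, Lemma~\ref{lem:flux}, Theorem~\ref{th:classical} and the Sobolev embedding on $S^2$, we have uniformly on $S^2$
\[
\frac1{T^2}\int_0^TT_{ab}[\psi]\n^a\n^b\,\dd\tau=c_0\Im\sum_{j,j'\in\PP}\ell_j(f)\overline{\ell_{j'}(f)}\;S_{j'}^*S_j\;\frac1{T^2}\int_0^T\overline{h_{j'}}H_j\,\dd\tau+o(1).
\]
For $T\ge1$ the left side is bounded by $\|f\|_*^2$, by \eqref{eq:upper}. By \eqref{eq:decayl}, the general term on the right is bounded by $(\Lambda_j\Lambda_{j'})^{-3}\|f\|_*^2$.

Apply this to $f^{(i)}$, multiply by $a_i$ and sum over $i$. The two bounds justify dominated convergence and the exchange of sums. By Lemma~\ref{lem:dot}, the left side becomes $T^{-2}$ times the increment of $\omega(T_{ab})\n^a\n^b$ between $0$ and $T$. By Proposition~\ref{prop:anomaly}, the right side becomes $G(\log T,\theta)+o(1)$. This proves \eqref{eq:main} and the uniform convergence.

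The mean of $G(\cdot,\theta)$ is the sum of the means of its terms. By Proposition~\ref{prop:anomaly} and Lemma~\ref{lem:sign}, each $\mathcal N_jG_j$ has positive mean. The spinor $S_j$ solves a regular first-order system in $\theta\in\,]0,\pi[$, so it does not vanish there. As $\PP$ is non-empty by Lemma~\ref{lem:principal}, the mean is strictly positive. The upper limit of $G(\cdot,\theta)$ is at least its mean.

The same argument gives
\[
\omega(\mathcal J)=c_0\sum_{j\in\PP}k_j\mathcal N_j\,|S_j(\theta)|^2\int_0^\tau|h_j|^2\,\dd\tau'+o(\tau).
\]
Off the axis, every term is $\tau$ times a positive continuous periodic function of $\log\tau$. The last assertion follows.
\end{proof}

\begin{rem}
Let $\mathsf k$ be the generator of $\He$ with $g(\mathsf k,\n)=1$. In $T_{ab}[\psi]$, the product of $\psi_1$ with $\partial_r\psi_1$ occurs only in the coefficient of $\mathsf k_a\mathsf k_b$. By Lemma~\ref{lem:flux} and \eqref{eq:upper}, all other products have time integral $O(T^{3/2})$. Hence $\omega(T_{ab})=\tau^2G\,\mathsf k_a\mathsf k_b+o(\tau^2)$ in any stationary frame. Observers who fall through the horizon with the same velocity at later and later times therefore measure unbounded energy densities. In particular, no stationary state is Hadamard across both future horizons.
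\end{rem}

\section{Conclusion}

The exterior of an extreme Kerr-de Sitter black hole is stable for Dirac fields at the level of the charge \cite{Bor}, but its event horizon is unstable at the level of the stress-energy tensor. Classically the instability is generic, and its amplitude depends on the data. For the quantised field it is stronger by one power of time, and no choice of Hadamard state removes it or changes its leading coefficient.

We have proved that $G$ has positive mean, not that it is positive at every time. The cosmological horizon allowed us to work on a compact slice; on extreme Kerr a condition on the state at infinity would be needed, and we have not treated that case. Finally, the metric has been kept fixed. The theorem shows that the source of the semiclassical Einstein equations does not remain bounded on the horizon, but it does not describe the response of the geometry. Quantum fluctuations of the throat itself are studied in \cite{EMT}.

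\appendix

\section{Proofs of Lemmata~\ref{lem:ode} and~\ref{lem:inner}}\label{app:ode}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Write $\nu=|\nu|e^{i\vartheta}$, so that $\vartheta'=m\lambda_j(\epsilon)/|\nu|^2$. Set
\[
(Z_1,Z_2)=e^{-i\int FK/\Delta_r\,\dd r}\big(e^{i\vartheta/2}\sqrt{\Delta_1}\,Y_1,\;e^{-i\vartheta/2}\sqrt{\Delta_2}\,Y_2\big).
\]
Then \eqref{eq:radial} becomes $\dot Z_1=izZ_1+Z_2$ and $\dot Z_2=-izZ_2+Z_1$, with $N=|Z_1|^2+|Z_2|^2$. Thus $\dot N=4\Re(\bar Z_1Z_2)$ and $\ddot N=4N+8z\Im(\bar Z_1Z_2)$, which gives (1).

The functions $U=Z_1+iZ_2$ and $V=iZ_1+Z_2$ satisfy the real system
\begin{equation}\label{eq:UV}
\dot U=(1+z)V,\qquad\dot V=(1-z)U .
\end{equation}
We have $|U|^2+|V|^2=2N$, and the flux is $-\Im(\bar UV)$. For (2) we may assume that $z\ge1-\sigma$, exchanging $U$ and $V$ otherwise. Let
\[
\zeta=\max\Big(\frac{z-1}{z+1},\sigma\Big)\in[\sigma,1],\qquad E=\zeta|U|^2+|V|^2 .
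\]
Then $2\sigma N\le E\le2N$ and
\[
\dot E=\dot\zeta|U|^2+2\big(\zeta(1+z)+1-z\big)\Re(\bar UV).
\]
The bracket lies in $[0,3\sigma]$ and vanishes if $z>1+4\sigma$. Since $2|UV|\le\sigma^{-1/2}E$,
\[
|\dot E|\le\big(|\dot\zeta|/\zeta+3\sqrt\sigma\,\mathbf 1_{z\le1+4\sigma}\big)E .
\]
Finally, $z^2$ is a rational function of $r$ of bounded degree. So $\zeta$ has a bounded number of intervals of monotonicity, and $\log\zeta$ varies by at most $|\log\sigma|$ on each. Gr\"onwall's lemma gives (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
If $R_j$ is large, then $|K|\asymp|\epsilon|$ and $|z|>3$ for $x\le|\epsilon|/R_j$. By Lemma~\ref{lem:ode}(2) with $\sigma=\frac12$, $N$ varies there by a bounded factor. With $Z=e^{-i\Phi}xY_1$, the equations read
\[
Z'=e^{-i\Phi}\,\frac{\bar\nu Y_2}{x},\qquad Y_2'=e^{i\Phi}\,\frac{\nu Z}{\Delta_2x}+O(1)Y_2 .
\]
The function $1/(x\Phi')=x/(\mu_1K)$ is $O(x/|\epsilon|)$, and its derivative is $O(1/|\epsilon|)$. Both $Z'$ and $Y_2'$ are $O(N^{1/2}/x)$. Integrating the oscillatory factors by parts once, we see that $Z$ and $Y_2$ change by $O(N^{1/2}x/|\epsilon|)$ between any two points of $]r_e,r]$. The assertions follow.
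\end{proof}

\section{Proof of Lemma~\ref{lem:sign}}\label{app:sign}

Insert \eqref{eq:h} and \eqref{eq:H} in the definition of $G_j$. Only the diagonal terms of the double series contribute to the mean, which is
\[
\frac{|t_j|^2}{2\pi\alpha}\sum_{n\ge0}|\varrho_j|^{2n}\,\frac{\sinh\pi\beta_n}{\beta_n}\;\frac{2q+(w^2-1)\beta_n}{1+\beta_n^2}.
\]
This expression is odd in $(q,\delta)$, so we may assume that $q>0$. The sum equals
\[
\sum_{n\ge0}|\varrho_j|^{2n}\,\frac{\sinh\pi\beta_n}{\beta_n}\,\frac{2q-\beta_n}{1+\beta_n^2}\;+\;w^2\sum_{n\ge0}|\varrho_j|^{2n}\,\frac{\sinh\pi\beta_n}{1+\beta_n^2}.
\]
Every term of the first series is positive, since $2q-\beta_n\ge\beta_+$. For the second we use
\[
\frac{\sinh\pi\beta}{1+\beta^2}=\int_0^\pi\sinh(\beta u)\sin u\,\dd u .
\]
By \eqref{eq:rho} we may sum under the integral. For $0<u\le\pi$,
\[
\sum_{n\ge0}|\varrho_j|^{2n}\sinh(\beta_nu)=\frac{\sinh(\beta_-u)-|\varrho_j|^2\sinh(\beta_+u)}{(1-|\varrho_j|^2e^{2\delta u})(1-|\varrho_j|^2e^{-2\delta u})}.
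\]
The denominator is positive. The ratio $\sinh(\beta_-u)/\sinh(\beta_+u)$ decreases in $u$, and by \eqref{eq:rho} it still exceeds $|\varrho_j|^2$ at $u=\pi$. Hence the numerator is positive too. \qed

\end{document}
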